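\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large Exact Dirac quasinormal spectrum of a black hole in f(Q) gravity: damping bounds, high overtones and ringdown}

\bigskip
{\Large Abstract}
\end{center}

The massless Dirac quasinormal modes (QNMs) of the constant-nonmetricity black hole (BH) in $f(Q)$ gravity have so far been estimated only numerically, for a few modes and parameter values. In this article we solve the problem analytically. The reflection amplitude is a product of Gamma functions and an explicit entire function whose zeros are all real. This gives an exact QNM condition and an exact greybody factor. We prove that the fundamental mode satisfies $\pi T_H<|\im\omega_0|<\frac32\pi T_H$ for every mass, nonmetricity and multipole, where $T_H$ is the Hawking temperature. The lower constant is optimal, and the bounds exclude most of the published fundamental frequencies. The fundamental mode stops oscillating at a unique critical nonmetricity. The high overtones form two branches with $|\re\omega_n|\propto n^{1/3}$ and a purely damped tower with $|\omega|\propto m^3$. Finally, we show that the ringdown of each multipole has no tail and equals an absolutely convergent QNM sum after an explicit time.

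\section{Introduction}

In $f(Q)$ gravity the gravitational field is carried by the nonmetricity of a flat, torsion-free connection. The authors of \cite{Wang} studied its static and spherically symmetric solutions, and found a BH with constant nonmetricity scalar $Q_0$ and the Schwarzschild redshift function. The scalar and electromagnetic QNMs of this BH were computed in \cite{Gogoi} with spectral and WKB methods. Al-Badawi and Jha \cite{AJ} then treated the massless Dirac field. They applied the sixth-order WKB formula to three multipoles, at most three overtones and ten values of $Q_0$, and inferred stability from the signs of the resulting frequencies. To our knowledge, no exact result on this spectrum has been published.

QNMs fix how fast a perturbed BH relaxes, and they have been studied analytically from several directions. The authors of \cite{Bonelli,LN} obtained connection formulas for Heun-type equations. In particular, \cite{LN} gives continued fractions and tridiagonal determinants for the reduced confluent Heun equation, which is the type that arises here, building on \cite{SS}. Hod \cite{Hod} proposed that the least damped mode obeys $|\im\omega|\le\pi T_H$. High overtones were related to the central singularity in \cite{MN}, and the authors of \cite{HZ,XNL} found that the singularity produces corrections in fractional powers of the overtone number. In \cite{Iant}, an asymptotic QNM expansion was proved for Dirac fields on de Sitter BHs. Convergent expansions were studied in \cite{Beyer} for the P\"oschl--Teller potential and in \cite{ACW,AW} for BHs.

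A connection formula does not by itself say where the QNMs lie. Our aim is to locate them, with proofs. The main new ingredient is that the entire part of the Dirac reflection amplitude has only real zeros, which obey a lower bound independent of all parameters. This yields the damping bounds quoted in the abstract. A third-order differential equation for the same function then yields the high overtones and the ringdown.

The article is arranged as follows. Sec.~II recalls the BH. In Sec.~III we compute the reflection amplitude and study its zeros. Sec.~IV contains the exact QNM condition, the damping bounds and the high overtones. The ringdown is treated in Sec.~V, and we conclude in Sec.~VI.

\section{The static BH in f(Q) gravity}

When $f(Q)$ and its first derivative vanish at $Q=Q_0<0$, the vacuum equations admit the solution \cite{Wang}
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{g}-r^2d\Omega^2,\qquad f(r)=1-\frac{2M}{r},\qquad g(r)=-\frac{Q_0r^2}{2}f(r).
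\end{equation}
Its surface gravity and temperature are
\begin{equation}
\kappa=\frac12\sqrt{-\frac{Q_0}{2}},\qquad T_H=\frac{\kappa}{2\pi}.
\end{equation}
Since $\sqrt{fg}=2\kappa(r-2M)$, the tortoise coordinate $dr_*=dr/\sqrt{fg}$ is
\begin{equation}
r_*=\frac1{2\kappa}\ln\Big(\frac r{2M}-1\Big).
\end{equation}
We have placed $r_*=0$ at $r=4M$. We shall use $x=\kappa r_*$ and $u=\sqrt f\in(0,1)$, for which
\begin{equation}
e^{x}=\frac{u}{\sqrt{1-u^2}},\qquad \frac{du}{dx}=u(1-u^2).
\end{equation}

\section{Massless Dirac perturbation}

\subsection{Radial equations}

As in \cite{AJ}, the Dirac field is a test field coupled to the metric. Each multipole obeys the standard radial system \cite{Chand}
\begin{equation}
\frac1\kappa\,\partial_t\Psi=\mathcal A\Psi,\qquad
\mathcal A=\begin{pmatrix}-\partial_x&w\\-w&\partial_x\end{pmatrix},\qquad
w=\frac{(l+\frac12)\sqrt f}{\kappa r}=\xi\,u(1-u^2).
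\label{evol}
\end{equation}
The parameters enter only through
\begin{equation}
\xi=\frac{l+\frac12}{M}\sqrt{-\frac2{Q_0}}=\int_{-\infty}^\infty w\,dx .
\end{equation}
Spinor harmonics have $l=\frac12,\frac32,\dots$, whereas \cite{AJ} tabulates integer $l$. Our results hold for every real $\xi>0$, so they cover both.

Putting $\Psi=e^{-i\omega t}\psi$ and $p=-i\omega/\kappa$, we get
\begin{equation}
\partial_x\psi_1=-p\psi_1+w\psi_2,\qquad \partial_x\psi_2=p\psi_2+w\psi_1 .
\label{sys}
\end{equation}
The combinations $\psi_1\pm\psi_2$ satisfy the master equations of \cite{AJ}, with potentials $V_\pm=\kappa^2(w^2\pm\partial_xw)$. Let $\psi_-$ and $\psi_+$ be the solutions that are ingoing at the horizon and outgoing at infinity:
\begin{equation}
\psi_-\sim e^{px}(0,1)^T\quad(x\to-\infty),\qquad \psi_+\sim e^{-px}(1,0)^T\quad(x\to+\infty).
\end{equation}
Explicitly, $\psi_-=e^{px}(\phi_u/\xi,\phi)^T$, where $\phi=1+O(u^2)$ is the power series solution of
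\begin{equation}
\mathcal L_p\phi\equiv\phi_{uu}+\frac{2p}{u(1-u^2)}\phi_u=\xi^2\phi .
\label{phi}
\end{equation}
Similarly $\psi_+=e^{-px}(\varphi,\varphi_u/\xi)^T$, where $\mathcal L_{-p}\varphi=\xi^2\varphi$ and $\varphi=1+O(z^2)$ is a power series in $z=1-u^2$.

The Frobenius recurrences have leading factors $2j(2j-1+2p)$, $j\ge1$, and $4j(j-1+p)$, $j\ge2$. Hence $\psi_-/\Gamma(p+\frac12)$ and $\psi_+/\Gamma(p+1)$ are entire in $p$. We define
\begin{equation}
A(p)=\det(\psi_+,\psi_-),\qquad \mathcal W(p)=\frac{A(p)}{\Gamma(p+\frac12)\Gamma(p+1)} .
\end{equation}
The QNMs are the zeros of the entire function $\mathcal W$. When $2p$ is not a negative integer, this is the usual condition $\psi_+\propto\psi_-$. Every pole of the Green function is such a zero.

Suppose that $\re p\ge0$ and write $e^{-px}\psi_-=(\phi_1,\phi_2)^T$. Eq.~(\ref{sys}) gives
\[
\partial_x(|\phi_2|^2-|\phi_1|^2)=4\re p\,|\phi_1|^2\ge0,\qquad
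\partial_x(|\phi_1|^2+|\phi_2|^2)\le2w(|\phi_1|^2+|\phi_2|^2).
\]
The same argument applies to $\psi_+$ from the other end, and $A=\phi_2(+\infty)$. Therefore
\begin{equation}
1\le|e^{\pm px}\psi_\pm|\le e^\xi,\qquad 1\le|A(p)|\le e^{\xi}\qquad(\re p\ge0).
\label{jost}
\end{equation}

Let $\mathsf S$ be the matrix that exchanges the two components. Then $\tilde\psi_\pm(p)=\mathsf S\psi_\pm(-p)$ also solve (\ref{sys}). We write $\tilde A=A(-p)$ and $\tilde B=B(-p)$, where the reflection amplitude $B$ is defined by
\begin{equation}
\psi_-=A\tilde\psi_++B\psi_+,\qquad\text{so that}\qquad \tilde\psi_-=\tilde A\psi_++\tilde B\tilde\psi_+ .
\label{conn}
\end{equation}
Since $\det(\psi_+,\tilde\psi_+)=\det(\tilde\psi_-,\psi_-)=1$, we have
\begin{equation}
A\tilde A=1+B\tilde B .
\label{unit}
\end{equation}

\subsection{The reflection amplitude}

Set
\begin{equation}
a_n=\frac{\xi^2}{n(4n^2-1)},\qquad b_n=a_n(n-p),\qquad
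F(p)=\sum_{I}\prod_{n\in I}b_n .
\label{F}
\end{equation}
The sum runs over all finite sets $I\subset\{2,3,\dots\}$ with no two consecutive elements, and the empty set contributes $1$. It converges absolutely and defines an entire function with
\begin{equation}
|F(p)|\le\prod_{n\ge2}\big[1+a_n(n+|p|)\big]\le Ce^{C|p|^{1/3}} .
\label{growth}
\end{equation}
Here and below, $C$ denotes constants that may depend on $\xi$. The part $P_N$ of the sum with $I\subset\{2,\dots,N\}$ obeys
\begin{equation}
P_0=P_1=1,\qquad P_N=P_{N-1}+b_NP_{N-2},\qquad P_N\to F .
\label{P}
\end{equation}
Thus $F$ is a tridiagonal determinant of the kind used in \cite{LN}. We now relate it to $B$ by a direct argument.

Take $0<p<\frac12$ and $\rho=u^{2p}z^{-p}=e^{2px}$. Eq.~(\ref{phi}) reads $(\rho\phi_u)_u=\xi^2\rho\phi$, and Eq.~(\ref{conn}) gives $B=\lim_{u\to1}\rho\phi_u/\xi$. Hence
\[
B=\xi\mu_0,\qquad\text{where}\qquad \mu_n=\int_0^1\rho z^n\phi\,du .
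\]
We have $\mathcal L_pz^n=4n(n-1-p)z^{n-2}-2n(2n-1)z^{n-1}$. For $n\ge2$, two integrations by parts leave no boundary terms, and so
\begin{equation}
4n(n-1-p)\mu_{n-2}=2n(2n-1)\mu_{n-1}+\xi^2\mu_n .
\label{mom}
\end{equation}
With $\phi$ replaced by $1$, the moments are
\[
\mu_n^0=\frac{\Gamma(p+\frac12)\Gamma(n+1-p)}{2\Gamma(n+\frac32)} .
\]
In terms of $F_{n+2}=\mu_n/\mu_n^0$, Eq.~(\ref{mom}) becomes
\begin{equation}
F_n=F_{n+1}+b_nF_{n+2}\qquad(n\ge2).
\label{rec}
\end{equation}
The probability measures $\rho z^ndu/\mu_n^0$ concentrate at $u=0$, where $\phi=1$, so $F_n\to1$. Iterating (\ref{rec}) gives $F_2=P_{N-1}F_{N+1}+b_NP_{N-2}F_{N+2}$, and the limit $N\to\infty$ gives $F_2=F$. By analytic continuation,
\begin{equation}
B(p)=\frac{\xi}{\sqrt\pi}\,\Gamma\big(p+\tfrac12\big)\Gamma(1-p)\,F(p)
\label{B}
\end{equation}
for all $p$. At $p=0$ we have $\phi=\cosh\xi u$, so $\xi F(0)=\sinh\xi$.

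\subsection{Zeros of the reflection amplitude}

We use an interlacing argument of the type familiar from matching polynomials \cite{HL}. Fix $N$, and let $F_n^N$ be the part of the sum (\ref{F}) with $I\subset\{n,\dots,N\}$. These polynomials satisfy (\ref{rec}) with $F^N_{N+1}=F^N_{N+2}=1$, and $F_n^N\ge1$ for real $p\le n$. We prove two statements by downward induction on $n$:
\begin{itemize}
\item The zeros of $F_n^N$ are real and simple. They alternate with those of $F_{n+1}^N$, starting with a zero of $F_n^N$.
\item The $m$-th zero of $F_n^N$ exceeds $n+2m-2$.
\end{itemize}

Let $\beta_1<\dots<\beta_d$ and $\gamma_1<\dots<\gamma_e$ be the zeros of $F^N_{n+1}$ and $F^N_{n+2}$. They alternate by hypothesis, so $e=d$ or $e=d-1$. Put $\gamma_0=n$ and $\beta_{d+1}=+\infty$.

At $\gamma_{m-1}$, Eq.~(\ref{rec}) gives $F_n^N=F_{n+1}^N$, which has the sign $(-1)^{m-1}$. At $\beta_m$ we have $b_n<0$, so $F_n^N$ has the sign of $-F_{n+2}^N$, namely $(-1)^m$. When $e=d$ this also holds near $\beta_{d+1}=+\infty$, because the last term of (\ref{rec}) then has the highest degree. Since $\deg F_n^N\le e+1$, there is exactly one zero in each interval $(\gamma_{m-1},\beta_m)$, $1\le m\le e+1$, and there are no others. This proves the first statement. The second follows from $\gamma_{m-1}\ge n+2m-2$.

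Now $F_2^N\to F$ locally uniformly. By Hurwitz's theorem the zeros $p_1\le p_2\le\dots$ of $F$ are real and obey the limiting bounds. There are infinitely many, since $F$ is not a polynomial and has order less than one. Hadamard's theorem then gives
\begin{equation}
\xi F(p)=\sinh\xi\prod_{m\ge1}\Big(1-\frac p{p_m}\Big),\qquad p_m\ge2m .
\label{prod}
\end{equation}
At $p=0$ all the $b_n$ are positive, so $\partial F/\partial b_n\le F$ there. Hence
\begin{equation}
\sum_m\frac1{p_m}=-\frac{F'(0)}{F(0)}\le\sum_{n\ge2}a_n=\Big(2\ln2-\frac43\Big)\xi^2 .
\label{sumrule}
\end{equation}

\section{QNMs of the static BH in f(Q) gravity}

\subsection{Exact QNM condition}

Eqs.~(\ref{unit}) and (\ref{B}), together with the reflection formula for $\Gamma$, give
\begin{equation}
\pi\,\mathcal W(q)\mathcal W(-q)=H(q)\equiv\frac{\sin2\pi q}{2\pi q}+\xi^2F(q)F(-q).
\label{H}
\end{equation}
By (\ref{jost}), $\mathcal W(q)\ne0$ for $\re q\ge0$. The QNMs are therefore exactly the zeros of $H$ with $\re q>0$, with the same multiplicities, where from now on
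\[
q=-p=\frac{i\omega}{\kappa}=\sigma+i\tau .
\]
The greybody factor at real $\omega$ is $\mathcal T=|A|^{-2}=(A\tilde A)^{-1}$. Inserting (\ref{prod}), we obtain the following.

\medskip
\noindent\textbf{Result 1.} \emph{Let $\Omega_m=\kappa p_m\ge4\pi T_Hm$. The QNMs are the roots with $\im\omega<0$ of}
\begin{equation}
\frac{\sinh(\omega/T_H)}{\omega/T_H}+\sinh^2\!\xi\,\prod_{m\ge1}\Big(1+\frac{\omega^2}{\Omega_m^2}\Big)=0,
\label{exact}
\end{equation}
\emph{and the greybody factor is given by}
\begin{equation}
\frac1{\mathcal T(\omega)}=1+\sinh^2\!\xi\;\frac{\omega/T_H}{\sinh(\omega/T_H)}\prod_{m\ge1}\Big(1+\frac{\omega^2}{\Omega_m^2}\Big).
\end{equation}

In particular, $\omega/T_H$ depends on $M$, $Q_0$ and $l$ only through $\xi$. The product formula for $\sinh$ and the bound on $\Omega_m$ also show that $\mathcal T$ increases strictly with $|\omega|$, starting from $1/\cosh^2\xi$.

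\subsection{Damping bounds and the fundamental mode}

The zeros of $H$ are symmetric under complex conjugation. We first consider $\sigma,\tau>0$. For $c>0$ the angle $\vartheta(c)=-\arg(1-q^2/c^2)$ lies in $(0,\pi)$ and decreases with $c$. From (\ref{prod}) and the product formula for the sine, $H(q)=0$ requires
\begin{equation}
\Theta\equiv\sum_{j\ge1}\vartheta(j/2)-\sum_{m\ge1}\vartheta(p_m)\in\pi+2\pi\mathbb Z .
\label{phase}
\end{equation}
Because $p_m\ge2m$,
\[
0<\Theta_-\le\Theta<\Theta_+,\qquad \Theta_+=\sum_{j\ge1}\vartheta(j/2),\qquad\Theta_-=\sum_{4\nmid j}\vartheta(j/2).
\]
The quantities $-\Theta_+$ and $-\Theta_-$ are the continuous arguments of $\sin(2\pi q)/(2\pi q)$ and $\cos(\pi q)\cos(\pi q/2)$ that vanish at $\sigma=0$.

For $c>0$, let $\theta(y,c)$ be the continuous argument of $\cos y+ic\sin y$ with $\theta(0,c)=0$. It increases with $y$ and equals $y$ at multiples of $\pi/2$. Then
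\begin{align}
\Theta_+&=\theta(2\pi\sigma,\coth2\pi\tau)+\arg q-\frac\pi2,\\
\Theta_-&=\theta(\pi\sigma,\tanh\pi\tau)+\theta\Big(\frac{\pi\sigma}2,\tanh\frac{\pi\tau}2\Big).
\end{align}
Thus $\Theta_+<\pi$ for $\sigma\le\frac12$, and $\Theta_+<3\pi$ for $\sigma\le\frac32$. For $\sigma\ge\frac34$,
\[
\Theta_-\ge\pi-\arctan(\tanh\pi\tau)+\arctan\Big[(1+\sqrt2)\tanh\frac{\pi\tau}2\Big]>\pi,
\]
since $\tanh\pi\tau\le2\tanh(\pi\tau/2)$. Condition (\ref{phase}) therefore excludes nonreal zeros with $0<\sigma\le\frac12$ or $\frac34\le\sigma\le\frac32$.

Moreover, $H>0$ on the imaginary axis and on $[0,\frac12]\cup[1,\frac32]$. There the first term of (\ref{H}) is nonnegative and the second is positive.

We next count the zeros in the strip $0<\sigma<\frac54$. Its edges are free of zeros for all $\xi\ge0$. Eq.~(\ref{prod}) gives $|\xi^2F(q)F(-q)|\le e^{\pi|q|/2}\sinh^2\xi$, while $|\sin2\pi q|\ge\sinh2\pi|\tau|$. So the zeros stay bounded when $\xi$ is bounded, and their number does not depend on $\xi$. At $\xi=0$ there are two, $q=\frac12$ and $q=1$.

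If these two zeros are nonreal, both have $\frac12<\sigma<\frac34$. If they are real, they are the solutions in $(\frac12,1)$ of
\begin{equation}
\Lambda(q)\equiv-\frac{\sin2\pi q}{2\pi q\,\xi^2F(q)F(-q)}=1 .
\end{equation}
Using $p_m\ge2m$ once more, we find on $[\frac34,1)$ that
\[
\frac{\Lambda'}{\Lambda}\le-\pi\tan\pi q-\frac\pi2\tan\frac{\pi q}2\le\pi-\frac\pi2(1+\sqrt2)<0 .
\]
Hence at most one of the two zeros lies in $[\frac34,1)$.

The function $\Lambda$ is positive on $(\frac12,1)$ and vanishes at both ends, so the zeros are real exactly when $\max\Lambda\ge1$. For $\frac12\le q\le1$, Eq.~(\ref{F}) shows that $F(\pm q)$ are power series in $\xi^2$ with positive coefficients. Therefore $\max\Lambda$ decreases strictly from $\infty$ to $0$ as $\xi$ grows, and it equals $1$ at a unique value $\xi_c$.

To locate $\xi_c$, note that on this interval (\ref{prod}) and (\ref{sumrule}) give
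\[
\big[1-(2\ln2-\tfrac43)^2\xi^4\big]\sinh^2\xi\le\xi^2F(q)F(-q)\le\sinh^2\xi .
\]
Comparison with $\max_y(-\sin y/y)=0.21723\ldots$ yields $0.4506<\xi_c<0.4508$. Finally, for small $\xi$ the implicit function theorem applied to (\ref{H}) gives a zero at $q=\frac12+\frac12\xi^2+O(\xi^4)$. We have proved:

\medskip
\noindent\textbf{Result 2.} \emph{For every $M>0$, $Q_0<0$ and $l$, exactly two QNMs, counted with multiplicity, have $|\im\omega|\le3\pi T_H$. Both have $|\im\omega|<2\pi T_H$, and the least damped QNM satisfies}
\begin{equation}
\pi T_H<-\im\omega_0<\tfrac32\pi T_H .
\label{window}
\end{equation}
\emph{The lower constant is optimal, since $\omega_0=-i\pi T_H[1+\xi^2+O(\xi^4)]$ as $\xi\to0$. The two modes oscillate for $\xi>\xi_c$, coincide at $\xi=\xi_c$, and are purely damped for $\xi<\xi_c$. Thus $\re\omega_0=0$ exactly when}
\begin{equation}
-Q_0M^2\ge\frac{2(l+\frac12)^2}{\xi_c^2}\approx9.85\,\big(l+\tfrac12\big)^2 .
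\label{crit}
\end{equation}

This replaces the numerical evidence for stability in \cite{AJ} by a gap that is uniform over all multipoles and overtones. It also shows that no Dirac mode of this BH satisfies Hod's inequality \cite{Hod}; we make no claim about other fields. As a check, the usual eikonal formula gives $|\im\omega_0|=2\pi T_H/\sqrt3$, which lies in the interval (\ref{window}).

Table~\ref{tab} compares (\ref{window}) with the values in \cite{AJ}. The $n=0$ entries of that work lie outside the interval for $Q_0=-0.1$ and for all $Q_0\le-0.4$, which is 24 entries out of 30. In addition, the reported decrease of $\re\omega_0$ with increasing $Q_0$ cannot hold for all $Q_0$, because $\re\omega_0$ vanishes in the range (\ref{crit}) and is nonzero above it.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$Q_0$ & $\pi T_H$ & $\frac32\pi T_H$ & $-\im\omega_0$ in \cite{AJ}, $l=1,2,3$\\ \hline\hline
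$-0.1$ & $0.0559$ & $0.0839$ & $0.1005$ to $0.1033$\\ \hline
$-0.4$ & $0.1118$ & $0.1677$ & $0.1043$ to $0.1086$\\ \hline
$-0.7$ & $0.1479$ & $0.2219$ & $0.1063$ to $0.1105$\\ \hline
$-1$ & $0.1768$ & $0.2652$ & $0.1076$ to $0.1116$\\ \hline
\end{tabular}
\caption{The bounds (\ref{window}) and the published damping rates, for $M=1$.}
\label{tab}
\end{table}

\subsection{The reflection amplitude at large frequency}

For the high overtones we need $F$ at large $|p|$, with $\xi$ fixed. We first express it through a third-order equation. Define $e_n>0$ by $\sum_{n\ge1}e_n\eta^n=1-\sqrt{1-\eta}$, so that $e_{n+1}/e_n=(n-\frac12)/(n+1)$, and let
\[
Y(s)=\sum_{n\ge2}d_n\eta^n,\qquad d_n=e_nP_{n-2},\qquad\eta=s(2-s),\qquad0\le s<1 .
\]
With $d_1=0$, Eq.~(\ref{P}) gives, for $n\ge1$,
\[
4n(n+1)(n+2)d_{n+2}=2n(n+1)(2n+1)d_{n+1}+\xi^2(n-p)d_n .
\]
This is the coefficient recurrence of the equation
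\begin{equation}
y'''=\xi^2y'+\lambda^3v^3y,\qquad\lambda^3=-\xi^2p,
\label{third}
\end{equation}
with $v=v_Y(s)=[2(1-s)/\eta]^{1/3}$. So $Y$ is the solution of (\ref{third}) with $Y\sim s^2/2$ at $s=0$. We have $Y'=2(1-s)\sum ne_nP_{n-2}\eta^{n-1}$. The positive weights $2(1-s)ne_n\eta^{n-1}$, $n\ge1$, sum to $1$, and each tends to zero as $s\to1$. Since $P_n\to F$, it follows that $Y'(1)=F(p)$.

Let $Z$ solve (\ref{third}) with $v=v_Z(s)=v_Y(1-s)$, $Z(0)=Z''(0)=0$ and $Z'(0)=1$. Then
\begin{equation}
F(p)=Y''(s)Z(1-s)+Y'(s)Z'(1-s)+Y(s)Z''(1-s)-\xi^2Y(s)Z(1-s),
\label{bil}
\end{equation}
because the right side has zero derivative and equals $Y'(1)$ at $s=1$. We shall evaluate it at $s=\frac12$.

Choose $|\arg\lambda|\le\pi/3$. For $j=0,\pm1$ put $\epsilon=e^{2\pi i/3}$, $\lambda_j=\epsilon^j\lambda$ with $\arg\lambda_j=\arg\lambda+2\pi j/3$, and $\mathbf e_j=(1,\epsilon^j,\epsilon^{2j})^T$. Note that $\re\lambda_j\le\re\lambda$. For $y=Y$ or $Z$ define
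\[
\mathbf y=\Big(vy,\ \frac{y'}{\lambda},\ \frac{y''}{\lambda^2v}\Big)^T,\qquad L(s)=\int_0^sv\,ds .
\]
On $(0,\frac12]$, $v$ equals $s^{\nu-1}$ times a smooth positive function, with $\nu=\frac23$ for $Y$ and $\nu=\frac43$ for $Z$. Fix a large number $R$, and split the interval at the point $s_0$ where $|\lambda|s_0^\nu=R$.

\emph{The interval $[0,s_0]$.} We use the variable $|\lambda|^{1/\nu}s$, in which the interval is fixed. As $|\lambda|\to\infty$, the $\xi^2$ term of (\ref{third}) tends to zero and $v$ tends to its leading power. The Volterra equation for $y''$ has a bounded kernel; for $Y$ this follows from $|Y|/s\le s\sup|Y''|/2$. Hence the rescaled solutions converge with two derivatives, uniformly in $\arg\lambda$, to the rescaled forms of
\[
\frac{s^2}2\,{}_0F_2\Big(;2,\frac32;\frac{\lambda^3s^2}8\Big),\qquad
s\,{}_0F_2\Big(;\frac54,\frac34;\frac{\lambda^3s^4}{32}\Big).
\]
For $|\arg\zeta|\le\pi/3$ and $\zeta_j=\epsilon^j\zeta$, one has \cite[\S16.11]{DLMF}
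\[
{}_0F_2(;c,c';\zeta^3)=\frac{\Gamma(c)\Gamma(c')}{2\pi\sqrt3}\sum_j\zeta_j^{1-c-c'}e^{3\zeta_j}+O\big(|\zeta|^{-c-c'}e^{3\re\zeta}\big).
\]
This may be differentiated, since the derivatives are again ${}_0F_2$ functions. At $s=s_0$ we obtain
\begin{equation}
\mathbf y(s)=K\sum_j\lambda_j^{-\delta}e^{\lambda_jL(s)}\mathbf e_j+|\lambda|^{-\delta}e^{L(s)\re\lambda}\big[O(1/R)+o(1)\big].
\label{wkb}
\end{equation}
Here $(K,\delta)=(1/\sqrt{6\pi},\frac52)$ for $Y$ and $(K,\delta)=(1/\sqrt6,1)$ for $Z$. The term $o(1)$ refers to $|\lambda|\to\infty$ at fixed $R$.

\emph{The interval $[s_0,\frac12]$.} Eq.~(\ref{third}) takes the form
\[
\mathbf y'=\Big[\lambda v\,\mathsf C+\frac{v'}v\,\mathsf D+O\big(|\lambda v|^{-1}\big)\Big]\mathbf y ,
\]
where $\mathsf D=\mathrm{diag}(1,0,-1)$ and $\mathsf C$ is the cyclic permutation with $\mathsf C\mathbf e_j=\epsilon^j\mathbf e_j$. In the basis $\mathbf e_j$ the matrix $\mathsf D$ has zero diagonal, so $\mathsf D=\mathsf X\mathsf C-\mathsf C\mathsf X$ for a constant matrix $\mathsf X$. Put $\mathbf y=(1+k\mathsf X)\mathbf z$, with $k=v'/(\lambda v^2)=O(1/R)$. Then $\mathbf z'=(\lambda v\mathsf C+\mathsf E)\mathbf z$, where
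\[
\|\mathsf E\|\le C\big(|k'|+|\lambda vk^2|+|\lambda v|^{-1}\big)\le\frac{C}{|\lambda|s^{\nu+1}},\qquad\int_{s_0}^{1/2}\|\mathsf E\|\,ds\le\frac CR .
\]
Since $\mathsf C$ is normal, $\|e^{\lambda c\mathsf C}\|=e^{c\re\lambda}$ for $c\ge0$. Gronwall's inequality then shows that (\ref{wkb}) also holds at $s=\frac12$.

We insert (\ref{wkb}) in (\ref{bil}). The $\xi^2$ term is of lower order, and the cross terms cancel because $\epsilon^{2j}+\epsilon^{j+j'}+\epsilon^{2j'}=3\epsilon^{2j}\delta_{jj'}$. Letting $|\lambda|\to\infty$ and then $R\to\infty$, we find, uniformly in $\arg\lambda$,
\begin{equation}
F(p)=\frac1{2\sqrt\pi}\sum_j\lambda_j^{-3/2}e^{L_0\lambda_j}+o\big(|\lambda|^{-3/2}e^{L_0\re\lambda}\big),\qquad
L_0=\int_0^1v_Y\,ds=\frac{\Gamma(\frac23)^2}{2^{2/3}\Gamma(\frac43)} .
\label{Fasym}
\end{equation}

Now let $\re q\ge0$ and define
\begin{equation}
\chi(q)=c_0(\xi^2q)^{1/3},\qquad c_0=\frac{\sqrt3}2L_0\approx1.1203 .
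\end{equation}
In (\ref{Fasym}), one exponential dominates $F(-q)$ and at most two contribute to $F(q)$:
\[
\xi F(-q)=\frac{e^{2\chi/\sqrt3}}{2\sqrt{\pi q}}\,[1+o(1)],\qquad
\xi F(q)=\frac{e^{\chi/\sqrt3}}{\sqrt{\pi q}}\big[\sin\chi+o(e^{|\im\chi|})\big].
\]
The QNM condition is therefore $\sin2\pi q+\Sigma(q)=0$, with
\begin{equation}
\Sigma(q)\equiv2\pi q\,\xi^2F(q)F(-q)=e^{\sqrt3\chi}E(\chi),\qquad E(\chi)=\sin\chi+o(e^{|\im\chi|}).
\label{Sigma}
\end{equation}

\subsection{High overtones}

By (\ref{growth}), all but finitely many QNMs lie in the convex region
\[
\mathcal R=\{\sigma>\sigma_0,\ |\tau|<C_1\sigma^{1/3}\}.
\]
We take $C_1$ so large that $|\Sigma|\le\frac12|\sin2\pi q|$ at the points outside $\mathcal R$ with $\sigma>\sigma_0$. In $\mathcal R$ we have $\chi(q)=\chi(\sigma)+O(\sigma^{-1/3})$.

We apply Rouch\'e's theorem and Cauchy's estimates to (\ref{Sigma}). The large zeros of $E$ with $|\im\chi|\le1$ are simple and real, and they lie at $\chi_m^*=\pi m+o(1)$. In the rectangle $|\re\chi-\pi m|\le2$, $|\im\chi|\le1$, the quotient $E/(\chi-\chi_m^*)$, its inverse and its derivative are bounded uniformly in $m$.

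Let $q_m^*$ be the corresponding zeros of $F$, and let $D(q)=\min_m|q-q_m^*|$. Since $|d\chi/dq|\asymp\sigma^{-2/3}$, we have in $\mathcal R$
\begin{equation}
|\Sigma|\asymp e^{\sqrt3\chi(\sigma)}\sigma^{-2/3}D(q),\qquad\Big|\frac{\Sigma'}{\Sigma}\Big|\le\frac C{D(q)},
\label{Sbounds}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Fix a large number $\tau_0$.

\emph{Modes with $|\tau|\le\tau_0$.} Here $\sin2\pi q$ is bounded. By (\ref{Sbounds}), a QNM must lie within $O(m^2e^{-\sqrt3\pi m})$ of some $q_m^*$. On the circle $|q-q_m^*|=1$ the term $\Sigma$ dominates, so the disc contains exactly one QNM. It is real by conjugation symmetry.

\emph{Modes with $\tau>\tau_0$.} Put $\mathcal K=-2ie^{i\chi}E=1-e^{2i\chi}+o(1)$. This function has no zeros for $0<\im\chi\le1$ and large $\re\chi$. We choose $\ln\mathcal K$ to be the principal value on the line $\im\chi=1$. The bounds on $E/(\chi-\chi^*_m)$ show that its imaginary part is bounded. Since $D\ge\tau_0$, its real part is $O(\ln\sigma)$.

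The QNM condition reads $e^{-2\pi iq}(1-e^{4\pi iq})=-e^{(\sqrt3-i)\chi}\mathcal K$. Equivalently, for some integer $n$,
\begin{equation}
q=n+\tfrac12+J(q),\qquad J=\frac i{2\pi}\Big[(\sqrt3-i)\chi+\ln\mathcal K-\ln(1-e^{4\pi iq})\Big].
\label{fix}
\end{equation}
By (\ref{Sbounds}), $|J'|\le\frac12$ on the convex set $\mathcal R\cap\{\tau>\tau_0\}$ if $\tau_0$ is large enough. So (\ref{fix}) has at most one solution for each $n$, and that solution is simple.

For large $n$, the right side of (\ref{fix}) maps the disc of radius $n^{1/6}$ about $n+\frac12+(1+i\sqrt3)\chi(n)/2\pi$ into itself. The contraction principle shows that the solution exists, and it lies within $O(\ln n)$ of the center.

If $|\sin\chi(n)|$ is bounded away from zero, then $\re(1-e^{2i\chi})$ is bounded below by a positive constant on the vertical segment from the solution to $\im\chi=1$. In that case $\ln\mathcal K$ is the principal value of $\ln(1-e^{2i\chi(n)})$ up to $o(1)$. Using $\omega/T_H=-2\pi iq$, we arrive at:

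\medskip
\noindent\textbf{Result 3.} \emph{Fix $\xi$ and let $\chi_n=c_0(\xi^2n)^{1/3}$. Apart from finitely many, the QNMs are simple and belong to the following families.}

\emph{(a) For each large integer $n$ there is one pair $\omega_n$, $-\bar\omega_n$, with}
\begin{equation}
\frac{\omega_n}{T_H}=-(2n+1)\pi i+(\sqrt3-i)\chi_n+\Delta_n,\qquad\Delta_n=O(\ln n).
\label{osc}
\end{equation}
\emph{Along any sequence on which $|\sin\chi_n|$ stays away from zero, $\Delta_n=\ln(1-e^{2i\chi_n})+o(1)$.}

\emph{(b) For each large integer $m$ there is one purely damped mode, with}
\begin{equation}
\frac{\omega}{T_H}=-2\pi i\,q_m^*+O\big(m^2e^{-\sqrt3\pi m}\big),\qquad q_m^*=\frac{\pi^3}{c_0^3\,\xi^2}\,[m+o(1)]^3 .
\end{equation}

The real part in (\ref{osc}) grows without bound, as $\re\omega_n\sim\sqrt3c_0T_H(\xi^2n)^{1/3}$. For the Schwarzschild BH it stays bounded \cite{MN}, and in \cite{HZ} the fractional powers are decaying corrections. The modes in (b) lie exponentially close to the negative imaginary frequencies at which $F(q)$ vanishes.

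\section{Ringdown waveform}

The operator $\mathcal A$ in (\ref{evol}) is skew-adjoint. The kernel of $(p-\mathcal A)^{-1}$ is
\[
G(p;x,x')=\frac{\psi_+(x)\psi_-(x')^T\,\mathsf S}{A(p)}\qquad(x>x'),
\]
with $\psi_+$ and $\psi_-$ exchanged for $x<x'$. It is meromorphic in $p$, and its poles are QNMs. Eqs.~(\ref{conn}) and (\ref{unit}) give
\begin{equation}
\tilde A\psi_-=\tilde\psi_++B\tilde\psi_-,\qquad\tilde A\psi_+=\tilde\psi_--\tilde B\tilde\psi_+ .
\label{back}
\end{equation}
For $p=-q$ with $\sigma\ge0$, the bounds (\ref{jost}) apply to $\tilde\psi_\pm$ and $\tilde A$. Hence
\begin{equation}
\|G\|\le e^{2\xi}e^{\sigma(|x|+|x'|)}\,\frac{(1+|B|)(1+|\tilde B|)}{|1+B\tilde B|},\qquad B\tilde B=\frac{\Sigma(q)}{\sin2\pi q}.
\label{Gbound}
\end{equation}
For large $q$ at distance at least $\frac1{20}$ from $\frac12\mathbb Z$, Eqs.~(\ref{B}) and (\ref{growth}) and Stirling's formula give
\begin{equation}
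|B|+|\tilde B|\le e^{C|q|^{1/3}-\pi|\tau|}.
\label{Bbound}
\end{equation}

Choose $\sigma_N\to\infty$ such that $\sin2\pi\sigma_N=(-1)^N$ and $\chi(\sigma_N)=\pi(N+\frac12)+o(1)$. On the line $\sigma=\sigma_N$ we have $\sin2\pi q=(-1)^N\cosh2\pi\tau$. Inside $\mathcal R$, Eq.~(\ref{Sigma}) then gives $\re(B\tilde B)>0$, while outside $\mathcal R$ we have $|B\tilde B|\le\frac12$. So $|1+B\tilde B|\ge\frac12$ on the whole line, and there
\begin{equation}
\|G\|\le\exp\big[\sigma_N(|x|+|x'|)+C\sigma_N^{1/3}\big].
\label{line}
\end{equation}

Let the initial data $\Psi_0$ be smooth and supported in $|r_*|\le X$. The spectral theorem gives, for $t\ge0$,
\begin{equation}
\Psi(t)=\frac1{2\pi i}\int_{\re p=1}e^{p\kappa t}\,(p-\mathcal A)^{-1}(2-\mathcal A)^2\Psi_0\,\frac{dp}{(2-p)^2}.
\end{equation}
We move the contour to $\re p=-\sigma_N$. The horizontal pieces vanish, because $G$ is bounded as $|\im p|\to\infty$ by (\ref{jost}), (\ref{Gbound}) and (\ref{Bbound}). The residues equal those of $e^{p\kappa t}G\Psi_0$, since the two integrands differ by a function that is holomorphic for $\re p<2$. By (\ref{line}), the remaining integral tends to zero as $N\to\infty$ whenever $t>|r_*|+X$.

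It remains to estimate the individual residues. At the modes (a) of Result 3,
\[
|\partial_q(B\tilde B)|=\Big|\frac{\Sigma'}{\Sigma}-2\pi\cot2\pi q\Big|\to2\pi .
\]
There $B\tilde B=-1$, so (\ref{Bbound}) gives $\ln|B|,\ \ln|\tilde B|=O(n^{1/3})$. From (\ref{back}) and (\ref{jost}),
\begin{equation}
\|\operatorname{Res}G\|\le\exp\big[n(|x|+|x'|)+O(n^{1/3})\big].
\end{equation}
Equality holds when $x,x'\ne0$, because one term then dominates each right side of (\ref{back}).

For the modes (b), we integrate over a circle about $q_m^*$. Its radius can be chosen in $[0.1,0.6]$ so that it stays at distance at least $\frac1{20}$ from $\frac12\mathbb Z$. On this circle $|B\tilde B|\to\infty$ by (\ref{Sbounds}), so the residue is at most $\exp[q_m^*(|x|+|x'|)+O(m)]$. We may also stop the contour at $\re p=-\frac32$, which is free of poles by Result 2. Together these estimates give:

\medskip
\noindent\textbf{Result 4.} \emph{For each multipole and for $t>|r_*|+X$,}
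\begin{equation}
\Psi(t,x)=\sum_{\rm QNMs}\operatorname{Res}_p\Big[e^{p\kappa t}\int G(p;x,x')\Psi_0(x')\,dx'\Big],
\end{equation}
\emph{and the series converges absolutely. At fixed $r$, the field equals the contribution of the two lowest modes plus $O(e^{-3\pi T_Ht})$. The QNM series of the Green function converges absolutely for $t>|r_*|+|r_*'|$. It diverges for $t<|r_*|+|r_*'|$ when $r_*,r_*'\neq0$.}

\medskip
There is thus no power-law tail, and the signal decays faster than $e^{-\pi T_Ht}$. The threshold has the same form as the one found in \cite{ACW,AW} for other backgrounds. Here the reflecting radius is $r=4M$ for every $Q_0$ and $l$.

\section{Conclusion}

We have studied the massless Dirac field on the constant-nonmetricity BH of $f(Q)$ gravity without using the WKB approximation for the frequencies. The QNMs are the roots of Eq.~(\ref{exact}), and the bound $\Omega_m\ge4\pi T_Hm$ confines the fundamental damping rate to the interval (\ref{window}). The relaxation time is therefore proportional to $|Q_0|^{-1/2}$ up to a factor of at most $3/2$, whatever the mass and the multipole. This corrects the nearly constant damping rates reported in \cite{AJ}. We have also found the threshold (\ref{crit}) for overdamping, classified all high overtones, and shown that the QNMs reproduce the late ringdown exactly.

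These results concern a test field on a fixed background. They do not address the stability of the solution under perturbations of the metric and the connection. The asymptotic formulas and the ringdown estimates are for a fixed multipole, and are not claimed to be uniform in $l$. It would be interesting to obtain such uniform estimates, and to see whether the scalar and electromagnetic spectra of \cite{Gogoi} can be located in the same way.

\end{document}
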